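\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bE}{\overline{\mathcal{E}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bb}{\mathbf{b}}
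\newcommand{\sN}{\mathscr{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Rectifiability of the capillary boundary]{The capillary boundary of an integral varifold of co-dimension one is rectifiable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Zhang proved a partial rectifiability theorem for the boundary measure of a varifold with capillary boundary. It covers the points of positive lower density that satisfy two geometric conditions, and it requires super-critical integrability of the mean curvature. For integral varifolds of co-dimension one we remove all these restrictions: the whole capillary boundary is rectifiable, with no diffuse part, as soon as the mean curvature is integrable. Both integrality and co-dimension one are necessary. We also prove that the wetting region in the geometric variational formulation has locally finite perimeter wherever the contact angle is not $\frac\pi2$, without any density bound.

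\medskip
\noindent{\bf MSC 2020:} 49Q15, 53C42, 28A75\\
{\bf Keywords:} varifold, capillarity, rectifiability, wetting region, Riesz transform
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A smooth capillary hypersurface touches the wall of its container along a contact line of one dimension less. The varifold formulations of capillarity prescribe only a first variation and do not postulate such a line. In this paper we show that an integral varifold of co-dimension one always has one.

We work in the framework of Wang and Zhang \cite{WZ}. Throughout, $n\ge2$, $\Om\subset\R^{n+1}$ is a bounded domain of class $C^2$ with boundary $S$ and inner unit normal $\nu^S$, and $\beta\in C^1(S,(0,\pi))$. For $m\le n$, the capillary bundle $G_{m,\beta}(S)$ consists of the pairs $(x,P)$, with $x\in S$ and $P$ an $m$-plane, such that $|P(\nu^S(x))|=\sin\beta(x)$ and $P\cap T_xS\perp P(\nu^S(x))$. On it we set $\bn(x,P)=P(\nu^S(x))/\sin\beta(x)$. An $m$-varifold $V$ on $\overline\Om$ belongs to ${\bf V}^m_\beta(\Om)$, with \emph{boundary varifold} a Radon measure $\Gamma$ on $G_{m,\beta}(S)$, if
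\begin{equation}\label{eq:def}
\de V(\varphi)=-\int\ip{\bH}{\varphi}\rd\mu_V-\int\ip{\bn(x,P)}{\varphi(x)}\rd\Gamma(x,P)
\end{equation}
for all $C^1$ fields $\varphi$ tangent to $S$. Here $\bH\in L^1(\mu_V)$ is tangent to $S$ at $\mu_V$-a.e.\ point of $S$.

Disintegrate $\Gamma=\sigma_\Gamma\otimes\Gamma^x$ and put
\[
\bn_V(x)=\int\bn(x,P)\rd\Gamma^x(P),\qquad \bt(x)=T_xS(\bn_V(x)),\qquad \sN=\{x\in S:\bt(x)\ne0\}.
\]
The field $\bt$ is written $\cos\beta\,\bn_W$ in \cite{WZ}, and $|\bt|\le|\cos\beta|$. Identity \eqref{eq:def} depends on $\Gamma$ only through $\bt\,\sigma_\Gamma$, so it says nothing about $\sigma_\Gamma$ outside $\sN$.

The boundary rectifiability theorem \cite[Theorem 1.4]{WZ} assumes that $\bH\in L^p(\mu_V)$ with $p>m$ and that $\Theta^m(\mu_V,\cdot)\ge a>0$ almost everywhere. It concludes that $\sigma_\Gamma$ is $(m-1)$-rectifiable on the set of points $x_0$ at which $\Theta_*^{m-1}(\sigma_\Gamma,x_0)>0$ and two further conditions hold:
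\begin{itemize}
\item[(C1)] a fixed component of $\bt$ has a positive lower bound near $x_0$;
\item[(C2)] $|\ip{x-x_0}{\bt(x)}|\le c|x-x_0|^2$ near $x_0$.
\end{itemize}
Condition (C2) is a $C^{1,1}$-type hypothesis on the boundary itself. It restores the monotonicity formula, which permits the blow-up argument that De Masi \cite{DeM} used for free boundary varifolds. The restriction to positive density is also present in \cite{DeM}, and it leaves room for a Cantor-type boundary of dimension larger than $m-1$.

\subsection{Main results}

Let $\sigma_\Gamma=\sigma_\Gamma^a+\sigma_\Gamma^s$ be the Lebesgue decomposition with respect to $\mu_V$. Note that $\sigma_\Gamma=\sigma_\Gamma^s$ if $\mu_V(S)=0$.

\begin{theorem}[Boundary rectifiability]\label{thm:main}
Let $V\in{\bf V}^n_\beta(\Om)$ with boundary varifold $\Gamma$.
\begin{enumerate}
\item[(i)] If $V$ is integral, then $\sigma^s_\Gamma\llcorner\sN$ is $(n-1)$-rectifiable, and $\bn_V$ is almost everywhere perpendicular to its approximate tangent space. Moreover $\bt\,\sigma_\Gamma^a=-\bH\,\mu_V\llcorner S$, so these two terms cancel in \eqref{eq:def}. In particular, if $\bH=0$ $\mu_V$-a.e.\ on $S$, then $\sigma_\Gamma\llcorner\sN$ is $(n-1)$-rectifiable.
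\item[(ii)] For arbitrary $V$, the restriction of $\sigma_\Gamma$ to $\sN\cap\{\Theta^{*(n-1)}(\sigma_\Gamma,\cdot)>0\}$ is $(n-1)$-rectifiable.
\end{enumerate}
\end{theorem}

The main assertion is (i), which concerns the whole boundary measure and has no density restriction. Part (ii) is a step in its proof, and it already contains the case $m=n$ of \cite[Theorem 1.4]{WZ}. Assertion (i) is false for real multiplicities bounded below, and it is false for every $m<n$, even when $\bH=0$ (Section \ref{sec:examples}). We make no other claim for $m<n$.

Following \cite[Definition 1.5]{WZ}, a boundary varifold is \emph{rectifiable} if it has the form $\vartheta\cH^{n-1}\llcorner M\otimes\de_{P(x)}$, with $M$ rectifiable and $P(x)\cap T_xS=T_xM$. The rectifiable varifolds with such a boundary form the class ${\bf RV}^n_\beta(\Om)$. For integral varifolds this additional structure is automatic.

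\begin{corollary}\label{cor:RV}
Every integral $V\in{\bf V}^n_\beta(\Om)$ satisfies \eqref{eq:def} with a rectifiable boundary varifold, and thus belongs to ${\bf RV}^n_\beta(\Om)$.
\end{corollary}

\subsection{The geometric variational formulation}

In the formulation that goes back to Kagaya and Tonegawa \cite{KT}, an $n$-varifold $V$ has contact angle $\beta$ with an $\cH^n$-measurable \emph{wetting region} $U\subset S$ if
\begin{equation}\label{eq:KT}
\de V(\varphi)-\int_U\dv_S(\cos\beta\,\varphi)\rd\cH^n=-\int\ip{\bH}{\varphi}\rd\mu_V,
\end{equation}
with $\varphi$ and $\bH$ as in \eqref{eq:def}. Here it is not even given that $\de V$ is a measure. De Masi, Edelen, Gasparetto and Li \cite{DEGL} proved that $U$ has locally finite perimeter where $\beta\ne\frac\pi2$, provided that $V$ is integral, $\bH$ is bounded, and a density ratio is less than one. The general case is recorded as unknown in \cite[Section 1.3]{WZ}. We settle it for integral varifolds.

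\begin{theorem}[Perimeter of the wetting region]\label{thm:wet}
Let $V$ be an integral $n$-varifold on $\overline\Om$ satisfying \eqref{eq:KT}. Then $U$ has locally finite perimeter in $\{\cos\beta\ne0\}$, $\cos\beta\,1_U\in BV(S)$, and $V$ has bounded first variation. There is $C=C(\Om,\beta)$ such that
\[
|D(\cos\beta\,1_U)|(S)+\|\de V\|(\overline\Om)\le C\Big(1+\mu_V(\overline\Om)+\int|\bH|\rd\mu_V\Big).
\]
If $\cos\beta$ has no zeros, then $V\in{\bf RV}^n_\beta(\Om)$ with $\sigma_\Gamma=\cH^{n-1}\llcorner\p^*U$.
\end{theorem}

\begin{corollary}[Integral compactness]\label{cor:cpt}
Let $p>1$ and let $(V_j,U_j)$ satisfy \eqref{eq:KT}, with $V_j$ integral and $\mu_{V_j}(\overline\Om)+\|\bH_j\|_{L^p(\mu_{V_j})}$ bounded. Then along a subsequence $V_j\to V$ and $\cos\beta\,1_{U_j}\to\cos\beta\,1_U$ in $L^1(S)$, where $V$ is integral and $(V,U)$ satisfies \eqref{eq:KT} with $\bH\in L^p(\mu_V)$.
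\end{corollary}

\subsection{Outline of the paper}

Section \ref{sec:prelim} contains the notation, the quoted results and the examples. Section \ref{sec:mono} contains the monotonicity identities. Without (C2), the error term in the monotonicity formula is a Riesz transform of $\de V$.

In Section \ref{sec:curl} we show that the excess in that formula controls the curl of the tangential boundary force. As in the quantitative cone splitting of Naber and Valtorta \cite{NV}, we use several centers in general position.

In Section \ref{sec:rect} the curl estimate is turned into a bound for the conical energy of Chang and Tolsa \cite{CT}, by a vector-valued form of their Fourier computation. Their theorem then bounds the Riesz transform, and the oddness of its kernel closes the argument. This gives Theorem \ref{thm:main}(ii).

In Section \ref{sec:int} we exclude a diffuse part for integral varifolds. This is a counterpart, for singular forces on $S$, of Brakke's perpendicularity theorem \cite[5.8]{Bra}. Section \ref{sec:wet} treats the wetting region.

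\section{Preliminaries}\label{sec:prelim}

We refer to \cite{Sim} for varifolds and use the following notation.
\begin{itemize}
\item $k=n-1$. Closed balls in $\R^{n+1}$ and $\R^n$ are written $B_r(a)$ and $B^n_r(x)$.
\item $\gamma:[0,\infty)\to[0,1]$ is smooth and non-increasing, with $\gamma=1$ on $[0,\frac12]$ and $\gamma=0$ on $[1,\infty)$.
\item $\xi$ is a unit normal of the $n$-plane $P$, so that $\dv_PX=\dv X-\ip{\xi}{\p_\xi X}$.
\item $|S|$ is the multiplicity one varifold of $S$.
\item A measure is $k$-rectifiable if it equals $\vartheta\cH^k\llcorner M$ with $M$ countably $k$-rectifiable.
\item A \emph{cone} is a set $\mathsf C=\{w\in\R^{n+1}:|W_0(w)|>\alpha|w|\}$, where $W_0$ is the orthogonal projection onto a $2$-plane and $0<\alpha<1$.
\end{itemize}

\subsection{Quoted results}

\begin{lemma}[{Federer; see \cite[Corollary 15.16]{Mat}}]\label{lem:Fed}
Let $\sigma$ be a finite measure on $\R^{n+1}$ and $\mathsf C$ a cone. Suppose that, for $\sigma$-a.e.\ $a$, we have $0<\Theta^{*k}(\sigma,a)<\infty$ and $\sigma((a+\mathsf C)\cap B_r(a))=o(r^k)$. Then $\sigma$ is $k$-rectifiable.
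\end{lemma}

\begin{lemma}[{Chang--Tolsa \cite[Section 1 and Theorem 10.2]{CT}}]\label{lem:CT}
Let $\mathsf C$ be a cone, and let $\sigma$ be a compactly supported measure on $\R^{n+1}$ with $\sigma(B_r(a))\le r^k$ for all $a$ and $r$. Then, uniformly in $\ep>0$,
\[
\int\Big|\int_{|z'-z|>\ep}\frac{z'-z}{|z'-z|^{k+1}}\rd\sigma(z')\Big|^2\rd\sigma(z)\le C(n,\mathsf C)\Big(\sigma(\R^{n+1})+\iint_{z'-z\in\mathsf C}\frac{\rd\sigma(z)\rd\sigma(z')}{|z'-z|^k}\Big).
\]
\end{lemma}

\begin{lemma}[{Lahti \cite[Theorem 1.1]{Lah}}]\label{lem:Lahti}
There is $\gamma_0=\gamma_0(n)\in(0,\frac12]$ with the following property. Let $O\subset\R^n$ be open and $U\subset\R^n$ measurable. Suppose that the points of $O$ at which both $U$ and its complement have lower density at least $\gamma_0$ form a set of finite $\cH^{n-1}$-measure. Then $U$ has finite perimeter in $O$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 1.1]{DeM}, \cite[Proposition 3.2]{WZ}}]\label{lem:fv}
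Let $V\in{\bf V}^n_\beta(\Om)$. There are a field $\widetilde H$ on $S$, normal to $S$ and bounded by $C(\Om)$, and a measure $\sigma_V^\perp$ on $S$, of mass at most $C(\Om)\mu_V(\overline\Om)+\int|\bH|\rd\mu_V$, such that
\[
-\de V=(\bH+\widetilde H)\mu_V+\nu^S\sigma_V^\perp+\bt\,\sigma_\Gamma
\]
on all $C^1$ vector fields.
\end{lemma}

Write $\mu=\mu_V$ and $\la=(1+|\bH|+|\widetilde H|)\mu+\sigma_V^\perp+\sigma_\Gamma$. Then $\la$ is a finite measure on $\overline\Om$, and there is a Borel field $\eta$ with
\begin{equation}\label{eq:fv}
\de V(X)=-\int\ip X\eta\rd\la,\qquad |\eta|\le1,\qquad\mu\le\la.
\end{equation}
On $S$ let $\eta^T=T_xS(\eta)$, and put $S_*=\{x\in S:\eta^T(x)\ne0\}$. By Lemma \ref{lem:fv},
\begin{equation}\label{eq:tan}
\eta^T\la\llcorner S=\bH\,\mu\llcorner S+\bt\,\sigma_\Gamma.
\end{equation}
When we rescale lengths by $r^{-1}$, we multiply the push-forward of $\la$ by $r^{-k}$. This preserves the identity in \eqref{eq:fv}.

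\subsection{Examples}\label{sec:examples}
Let $\beta\ne\frac\pi2$ be constant. Every finite vector measure $v\sigma$ on $S$, with $v$ a unit tangent field, has the form $\bt\,\sigma_\Gamma$. Indeed, take $\sigma_\Gamma=\sigma/|\cos\beta|$ and $\Gamma^x=\de_{P(x)}$, where $\bn(x,P(x))=\sin\beta\,\nu^S+|\cos\beta|v$.

\begin{example}[Real multiplicities]
Let $g\in BV(S)$ satisfy $1\le g\le2$ and have a non-zero Cantor part. Then $V=g|S|$ satisfies \eqref{eq:def} with $\bH=0$ and $\bt\,\sigma_\Gamma=Dg$, and $\sigma^s_\Gamma\llcorner\sN$ is not $(n-1)$-rectifiable. Likewise, $(2+\cos\beta\,1_U)|S|$ satisfies \eqref{eq:KT} with $\bH=0$ for every measurable $U$. So Theorems \ref{thm:main}(i) and \ref{thm:wet} both need integrality.
\end{example}

\begin{example}[Higher co-dimension]
Let $m<n$ and let $S$ have a flat piece. In that piece take an $(m+1)$-dimensional convex body whose boundary contains a scaled copy of the graph of $(x_1,\dots,x_m)\mapsto f(x_1)$ over $[0,1]^m$, where $f'$ is the Cantor function. This boundary is an integral $m$-varifold $V$, and $\de V$ is a finite measure tangent to $S$. Hence $V\in{\bf V}^m_\beta(\Om)$ with $\bH=0$. On the graph, $\sigma_\Gamma$ is comparable to the product of the Cantor measure and $\cH^{m-1}$. It is singular to $\mu_V$ and is not $(m-1)$-rectifiable.
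\end{example}

\section{Monotonicity identities}\label{sec:mono}

For $a\in\R^{n+1}$ write $w=z-a$, where $z$ is the variable of integration, and define
\begin{align*}
d(a,r)&=r^{-k}\la(B_r(a)),&\theta(a,r)&=r^{-n}\int\gamma(|w|/r)\rd\mu,\\
E(a,r)&=r^{-n-2}\int_{B_r(a)}\ip\xi w^2\rd V,&E_0(a,r)&=r^{-n-1}\int|\gamma'(|w|/r)|\frac{\ip\xi w^2}{|w|}\rd V.
\end{align*}
Then $E_0(a,r)\le CE(a,r)\le C\theta(a,2r)$.

For $a\in S$ let $y=\ip w{\nu^S(a)}$. Since $S$ is $C^2$, we have $|y|\le C|w|^2$ on $S$, and there is $C_0(\Om)$ such that $u=y+C_0|w|^2$ satisfies $u\ge|y|$ on $\overline\Om$. Define
\[
h(a,r)=r^{-n-1}\int u\,\gamma(|w|/r)\rd\mu,\qquad
q(a,r)=r^{-n}\int_{B_r(a)}\Big(1-\ip\xi{\nu^S(a)}^2+\frac{y^2}{r^2}\Big)\rd V.
\]

\begin{lemma}\label{lem:mono}
For every $a\in\R^{n+1}$ and $r>0$,
\begin{equation}\label{eq:mono}
r\p_r\theta=E_0+r^{-n}\int\gamma(|w|/r)\ip w\eta\rd\la.
\end{equation}
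If $a\in S$ and $r\le1$, then with $C=C(\Om)$ we have $h\le C\theta$, $E\le Cq$, and
\begin{gather}
|\p_r(rh)|\le C(d+E_0),\label{eq:h}\\
q(a,r)\le Cr^{-n-2}\int_{B_{2r}(a)}y^2\rd\mu+Cr^{-n}\int_{B_{2r}(a)}|y|\rd\la\le C(d+h)(a,4r).\label{eq:q}
\end{gather}
\end{lemma}

\begin{proof}
With $\gamma$ and $\gamma'$ evaluated at $|w|/r$,
\[
\dv_P(\gamma w)=n\gamma+\frac{|w|}r\gamma'+\frac{|\gamma'|}{r|w|}\ip\xi w^2,\qquad
\p_r(r^{-n}\gamma)=-r^{-n-1}\Big(n\gamma+\frac{|w|}r\gamma'\Big).
\]
Testing \eqref{eq:fv} with $\gamma w$ gives \eqref{eq:mono}.

Next let $\zeta=\int_{|w|}^\infty t\gamma(t/r)\rd t$, so that $\nabla\zeta=-\gamma w$ and $0\le\zeta\le r^2$. The field $X=u\gamma w+\zeta\nabla u$ is supported in $B_r(a)$, and
\[
|X|\le Cr^2,\qquad \dv_PX=u\dv_P(\gamma w)+2nC_0\zeta.
\]
Since $u\le Cr$ on $B_r(a)$ and $\mu\le\la$, testing with $X$ gives \eqref{eq:h}.

For the first inequality in \eqref{eq:q}, test with $\gamma(|w|/2r)^2y\,\nu^S(a)$ and use Cauchy--Schwarz and $|P(\nu^S(a))|^2=1-\ip\xi{\nu^S(a)}^2$. The remaining inequalities follow from the definitions and $|y|\le u$.
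\end{proof}

Let $\cR_r(w)=w\int_r^\infty\gamma(|w|/t)t^{-n-1}\rd t$. This odd kernel equals $\cR(w)=c_\gamma w|w|^{-n}$ for $|w|\ge r$. Integrating \eqref{eq:mono} from $r$ to $\infty$ gives
\begin{equation}\label{eq:Phi}
\Phi(a,r):=-\int\ip{\cR_r(w)}\eta\rd\la=\theta(a,r)+\int_r^\infty E_0(a,t)\frac{\rd t}t\ge0.
\end{equation}
By Fubini's theorem, applied separately on $\{|w|\ge r\}$ and $\{|w|<r\}$,
\begin{equation}\label{eq:Esum}
\int_r^\infty E(a,t)\frac{\rd t}t\le C\Phi(a,r)+C\theta(a,2r).
\end{equation}

\section{The curl of the boundary force}\label{sec:curl}

\subsection{Localization}
Fix $\kappa\in(0,\frac1{10})$, and let $\pi:\R^{n+1}\to\R^n$ be the coordinate projection. By differentiation of measures and the theorems of Lusin and Egorov, $\la$-almost all of $S_*$ is covered by countably many compact sets $K\subset S_*\cap{\rm spt}\,\la$ that satisfy the following in suitable Euclidean coordinates.
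\begin{itemize}
\item[(K1)] $K\subset B_{\rho_0}(0)$ for some $\rho_0>0$. In $B_{4\rho_0}(0)$, $S$ is the image of $F(x)=(x,\psi(x))$, where $\psi\in C^2(\R^n)$ has bounded Hessian and $|\nabla\psi|\le\kappa$.
\item[(K2)] On $K$, the field $\eta_*(z)=DF(\pi z)^t\eta(z)\in\R^n$ satisfies $|\eta_*|\ge c>0$ and $\big|\eta_*/|\eta_*|-e_1\big|\le\kappa/2$.
\item[(K3)] $\int_{B_r(a)}(|\eta-\eta(a)|+1_\Om)\rd\la=o(\la(B_r(a)))$ as $r\to0$, uniformly in $a\in K$.
\end{itemize}
We fix such a set $K$. In Sections \ref{sec:curl} and \ref{sec:rect}, the constants $c,C$ and a small radius $r_0$ may depend on $V,\la,\Om,K,\kappa$. They do not depend on the parameters $\La,\ep,b_i,r_i$ introduced below.

By the layer-cake formula, (K3) also holds with the weight $\gamma(|w|/r)$ in place of $1_{B_r(a)}$. Testing \eqref{eq:fv} with $\gamma(|w|/2r)\eta(a)$ for small $r$ therefore gives
\begin{equation}\label{eq:dtheta}
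d(a,r)\le C\theta(a,4r)+C\qquad(a\in K,\ r>0).
\end{equation}

Let $\La\ge1$, and suppose that finitely many points $b_i\in K$ and radii $r_i>0$ satisfy
\begin{equation}\label{eq:stop}
\Phi(b_i,t)\le\La\qquad\text{for all }t\ge r_i.
\end{equation}
Put $\ell(z)=\min_i(r_i+|z-b_i|)$, and let $b(z)$ be the first $b_i$ that attains the minimum. The function $\ell$ is $1$-Lipschitz, and $\dist(z,K)\le|z-b(z)|\le\ell(z)$. By \eqref{eq:Phi} and \eqref{eq:dtheta},
\begin{equation}\label{eq:growth}
\theta(z,t)+d(z,t)\le C\La\qquad\text{for }t\ge\ell(z).
\end{equation}
Define
\begin{align*}
\cE(z,r)&=\sup_{\ell(z)\le s\le r}\Big(\frac sr\Big)^{1/2}E(b(z),s)+\La\Big(\frac{\ell(z)}r\Big)^{1/2}+\La r&&\text{for }\ell(z)\le r\le r_0,\\
\bE(p,r)&=r^{-k}\int_{B_r(p)}\cE(z,100r)\rd\la(z),
\end{align*}
with $\cE(z,r)=0$ for all other $r$. Since $E(b,s)\le C\int_s^{2s}E(b,t)\rd t/t$, inequality \eqref{eq:Esum} gives
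\begin{equation}\label{eq:Dini}
\int_0^\infty\cE(z,r)\frac{\rd r}r\le C\La\qquad\text{for every }z.
\end{equation}
Finally, let $p\in S$ and $\ell(p)\le r\le r_0/100$. For $z\in B_r(p)$ we have $\ell(z)\le2r$ and $|b(z)-p|\le3r$. Hence, with $y$ measured from $p$,
\begin{equation}\label{eq:ell}
|y|\le\ell+Cr^2\ \text{ on }B_r(p),\qquad r^{-k}\int_{B_r(p)}\Big(\frac\ell r+r\Big)\rd\la\le C\La^{-1}\bE(p,r).
\end{equation}

\subsection{Non-concentration}

\begin{lemma}\label{lem:nc}
If $\ell(z)\le s\le r\le r_0$ and $b=b(z)$, then
\[
(d+h)(b,s)\le C(r/s)^{1/2}\big(d(b,r)+\cE(z,r)\big).
\]
\end{lemma}

\begin{proof}
\noindent{\bf Step 1.} We show that, for $0<\rho<\frac18$, $b\in K$ and $t\le r_0(\rho)$,
\begin{equation}\label{eq:onestep}
d(b,\rho t)\le C(d+h)(b,t)+C_\rho E(b,t),
\end{equation}
with $C$ independent of $\rho$. Rescale so that $b=0$ and $t=4$. Let $e=\eta^T(b)/|\eta^T(b)|$ and $g(\varrho)=\gamma(\varrho)(16\rho^2+\varrho^2)^{-k/2}$. With $\varrho=|w|$, put
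\[
X=(kg+\varrho g')e-\frac{g'}\varrho\ip we\,w=:\alpha_1e+\alpha_2\ip we\,w.
\]
One checks that $\alpha_1'/\varrho+(n+1)\alpha_2+\varrho\alpha_2'=0$, and therefore
\[
\dv_PX=-\Big(\frac{\alpha_1'}\varrho+\alpha_2\Big)\ip\xi w\ip\xi e-\frac{\alpha_2'}\varrho\ip we\ip\xi w^2.
\]
Since $e\in T_bS$, this gives $|\de V(X)|\le C_\rho(qE)^{1/2}$, with $q$ and $E$ taken at $(b,t/4)$.

For $\varrho\le\frac12$ we have $\alpha_1=16k\rho^2(16\rho^2+\varrho^2)^{-k/2-1}$ and $\alpha_2\ge0$. Hence $\ip Xe\ge c\rho^{-k}1_{B_{4\rho}}-C1_{B_1}$. Moreover
\[
\ip X\eta\ge|\eta^T(b)|\ip Xe-C_\rho(|\eta-\eta(b)|+|y|)1_{B_1}.
\]
By (K3), the last term has $\la$-integral at most $d(b,t)$ if $r_0(\rho)$ is small. Now \eqref{eq:onestep} follows from \eqref{eq:fv}, \eqref{eq:q} and Young's inequality.

\noindent{\bf Step 2.} Write $\ell=\ell(z)$, $\cE=\cE(z,r)$ and $M=\sup_{\ell\le s\le r}(s/r)^{1/2}d(b,s)$. Integrate \eqref{eq:h} from $\ell$ to $s$ and use $h(b,\ell)\le C\La$. This gives
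\[
(s/r)^{1/2}h(b,s)\le C(M+\cE).
\]
To bound $M$, use \eqref{eq:onestep} with $t=s/\rho$ when $s\le\rho r$, and $d(b,s)\le C_\rho d(b,r)$ otherwise. We obtain
\[
M\le C\rho^{1/2}M+C_\rho(d(b,r)+\cE).
\]
Choosing $\rho$ small completes the proof.
\end{proof}

\subsection{Curl estimates}
Let $p\in S$, and let $v,v'\in T_pS$ have length at most $2$. Let $\varphi$ be smooth, supported in $B_1(0)$, and even under the reflection in $T_pS$. Put
\[
J(p,r)=r^{-k}\int\Big[(\p_v\varphi)\Big(\frac{z-p}r\Big)\ip{v'}\eta-(\p_{v'}\varphi)\Big(\frac{z-p}r\Big)\ip v\eta\Big]\rd\la(z).
\]
The constants in this subsection also depend on an upper bound for $\|\varphi\|_{C^5}$. Clearly $|J(p,r)|\le Cd(p,r)$.

\begin{lemma}\label{lem:curl}
Let $L\subset p+T_pS$ be an affine $k$-plane at distance $tr$ from $p$. Let $\xi'$ be the component of $\xi$ parallel to $L$, and let $\Pi_L$ be the nearest point projection onto $L$. Put
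\[
E_L=r^{-n}\int_{B_{3r}(p)}\Big(|\xi'|^2+\frac{\ip\xi{z-\Pi_Lz}^2}{r^2}\Big)\rd V,\qquad Y=r^{-n}\int_{B_{3r}(p)}|y|\rd\la.
\]
Then $|J(p,r)|\le C(1+t)\big((q(p,3r)E_L)^{1/2}+Y\big)$.
\end{lemma}

\begin{proof}
Rescale so that $r=1$, and center all balls at $p$. Use orthogonal coordinates $(x',s,y)$ in which $L=\{s=y=0\}$. Write
\[
\xi=(\xi',\xi_s,\xi_y),\qquad \mathsf p=s\xi_s+y\xi_y,\qquad\varrho^2=s^2+y^2.
\]
Let $\equiv$ denote equality up to the asserted bound. By Cauchy--Schwarz, the $V$-integral of any function bounded by
\begin{equation}\label{eq:negl}
C(1+t)(|\xi'|+|\mathsf p|)(|\xi'|+|\xi_s|+|y|)1_{B_3}
\end{equation}
is $\equiv0$. Also $\de V(X)\equiv0$ whenever $|X|\le C(1+t)|y|1_{B_3}$.

Put $\mathcal L(f)=\int\xi_s^2f\rd V$, and let $v$ be a unit vector parallel to $L$. In Steps 1 and 2, $f$ is supported in $B_3$ and $\|f\|_{C^1}\le C(1+t)$.

\noindent{\bf Step 1. We show that $\mathcal L(f+\varrho\p_\varrho f)\equiv0$.} We have
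\[
\dv_P(yfe_y)=(\xi_s^2+|\xi'|^2)(f+y\p_yf)-y\xi_y\big(\xi_s\p_sf+\ip{\xi'}{\nabla f}\big).
\]
Substitute $-y\xi_y\xi_s=s\xi_s^2-\mathsf p\,\xi_s$ and integrate.

\noindent{\bf Step 2. We show that $\mathcal L(\p_vf)\equiv0$ if $f=0$ on $\{\varrho\le1\}$.} The identity
\[
\varrho^2\xi_s^2-y^2=\mathsf p\,(s\xi_s-y\xi_y)-y^2|\xi'|^2
\]
gives $\mathcal L(\p_vf)\equiv\int\p_vg\rd\mu$, where $g=y^2f/\varrho^2$. We have $|g|+|\nabla g|\le C(1+t)|y|$ and $\dv_P(gv)=\p_vg-\ip{\xi'}v\p_\xi g$. Hence $\int\p_vg\rd\mu\equiv\de V(gv)\equiv0$.

\noindent{\bf Step 3. We show that $\mathcal L(\p_vf)\equiv0$ if $f$ is supported in $B_1$ and $\|f\|_{C^2}\le C(1+t)$.} The function
\[
g=\gamma(\varrho/2)\int_0^1f(x',\alpha s,\alpha y)\rd\alpha
\]
is supported in $B_3\cap\{\varrho\le2\}$, and $g+\varrho\p_\varrho g=f$ on $\{\varrho\le1\}$. Apply Step 1 to $\p_vg$ and Step 2 to $f-g-\varrho\p_\varrho g$.

\noindent{\bf Step 4. Conclusion.} We have $J=-\de V(X)$ for the divergence-free field $X=\p_v\varphi\,v'-\p_{v'}\varphi\,v$, and
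\[
\dv_PX=\ip\xi v\,\p_\xi\p_{v'}\varphi-\ip\xi{v'}\,\p_\xi\p_v\varphi.
\]
Since $J$ is bilinear and antisymmetric in $(v,v')$, we may assume that $v$ is parallel to $L$, and that $v'$ is either parallel to $L$ or equal to $e_s$.

As $\varphi$ is even in $y$, we have $\p_y\varphi=y\tilde\varphi$ with $\tilde\varphi$ smooth. So both second derivatives above are bounded by $C(|\xi'|+|\xi_s|+|y|)$. This disposes of the first term, and also of the second when $v'$ is parallel to $L$. If $v'=e_s$, then $y\xi_y=\mathsf p-s\xi_s$ shows that
\[
\xi_s\p_\xi\p_v\varphi=\xi_s^2\,\p_v(\p_s\varphi-s\tilde\varphi)
\]
up to a function bounded by \eqref{eq:negl}. Step 3 finishes the proof.
\end{proof}

\begin{lemma}\label{lem:J}
Let $A=200$. If $p\in S$ and $\ell(p)\le r\le r_0/100$, then
\[
|J(p,r)|^2\le C\sum_{j\ge0}A^{-2j}\,\bE(p,A^jr)+Cr^2.
\]
\end{lemma}

\begin{proof}
Put $d_1=d(p,Ar)$, so that $|J|\le Cd(p,r)\le Cd_1$.

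\noindent{\bf Step 1. The tilt.} We may assume that $\bE(p,r)<d(p,r)^2$. Then some $z\in B_r(p)$ satisfies $\cE(z,100r)\le d(p,r)$. Let $b=b(z)$. The normals at $p$ and $b$ differ by at most $Cr$, and $\mu\le\la$. Hence, by \eqref{eq:q} and Lemma \ref{lem:nc},
\begin{equation}\label{eq:qd}
q(p,3r)\le Cq(b,6r)+Cd_1\le Cd_1.
\end{equation}

\noindent{\bf Step 2. A doubling scale.} Let $j\ge1$ be the least integer such that $R=A^jr$ satisfies $d(p,AR)\le A^{n+6}d(p,R)$. With $D=d(p,R)$ we have
\begin{equation}\label{eq:d1}
d_1\le CA^{-(n+6)j}D,\qquad D\le C\La.
\end{equation}
If $R>r_0/100$, then $D\le C$ and $d_1\le Cr$, and we are done. Let $\ep_0\in(0,1)$ be a constant to be fixed. If $\bE(p,R)\ge\ep_0D^2$, we are again done by \eqref{eq:d1}. So we assume that $R\le r_0/100$ and $\bE(p,R)<\ep_0D^2$.

\noindent{\bf Step 3. Centers in general position.} By Chebyshev's inequality, the set
\[
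Z=\{z\in B_R(p):\cE(z,100R)\le2\bE(p,R)/D\}
\]
has $\la(Z)\ge\frac12DR^k$. On $Z$ we have $\cE(z,100R)\le2\ep_0D\le C\ep_0\La$, and hence $\ell(z)\le C\ep_0^2R$. For $z\in Z$ and $C\ep_0^2\le\rho\le1$, Lemma \ref{lem:nc} and the choice of $R$ give
\[
\la(B_{\rho R}(z))\le\la(B_{2\rho R}(b(z)))\le C\rho^{k-1/2}DR^k.
\]
The points of $Z$ within distance $\rho R$ of an affine $(k-1)$-plane can be covered by $C\rho^{1-k}$ such balls. Their measure is thus at most $C\rho^{1/2}DR^k$. Fix $\rho$ so that this is less than $\frac12DR^k$.

For $z\in Z$, the projection of $b(z)$ onto $p+T_pS$ lies within $CR^2$ of $b(z)$. Take $\ep_0$ and $r_0$ so small that it lies within $\rho R/2$ of $z$. We can then choose $z_0,\dots,z_k\in Z$ successively, so that the projection $p_i$ of $b(z_i)$ has distance at least $\rho R/2$ from the affine span of $p_0,\dots,p_{i-1}$. Let $L$ be the affine span of $p_0,\dots,p_k$.

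\noindent{\bf Step 4. Conclusion.} By the choice of the $p_i$, on $B_{3r}(p)$ we have
\[
R|\xi'|+|\ip\xi{z-\Pi_Lz}|\le C\sum_i|\ip\xi{z-p_i}|\le C\sum_i|\ip\xi{z-b(z_i)}|+CR^2.
\]
Using \eqref{eq:growth} for the last term, we obtain
\[
E_L\le CA^{(n+2)j}\sum_i\cE(z_i,100R)\le CA^{(n+2)j}\,\bE(p,R)/D.
\]
Next, $Y\le Cd_1\le CA^{-(n+6)j}\La$ by \eqref{eq:d1}, and $Y\le C\La^{-1}\bE(p,Ar)$ by \eqref{eq:ell}. Finally $\dist(p,L)\le3R$. Lemma \ref{lem:curl}, \eqref{eq:qd} and \eqref{eq:d1} now give
\[
|J|^2\le CA^{2j}(d_1E_L+Y^2)\le CA^{-2j}\,\bE(p,R)+C\,\bE(p,Ar).\qedhere
\]
\end{proof}

\section{Rectifiability of the part of positive density}\label{sec:rect}

Let $\chi:\R^n\setminus\{0\}\to[0,1]$ be smooth, even and $0$-homogeneous, with $\chi=0$ where $|x_1|\le\kappa|x|$ and $\chi=1$ where $|x_1|\ge2\kappa|x|$. Let $\cG\ge0$ be smooth on $\R^{n+1}\setminus\{0\}$ and homogeneous of degree $-k$, with
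\[
\cG(w)=\chi(\pi w)|\pi w|^{-k}\qquad\text{when }|w_{n+1}|\le|\pi w|.
\]
For the cone $\mathsf C=\{w_1^2+w_{n+1}^2>9\kappa^2|w|^2\}$ we have
\begin{equation}\label{eq:cone}
\cG(w)\ge1_{\mathsf C}(w)|w|^{-k}\qquad\text{whenever }w=F(x')-F(x)\ne0.
\end{equation}
Put $\cG_r(w)=(1-\gamma(|w|/r))\cG(w)$. For $\ep\in(0,1]$ define
\[
\cI(a,r)=\int\cG_r(z-a)\rd\la(z),\qquad\Psi=\Phi+\ep\cI.
\]
Both kernels $\mathcal T=\cR$ and $\mathcal T=\cG$ satisfy
\begin{equation}\label{eq:ker}
|\mathcal T_r|\le\frac C{(|w|+r)^k},\qquad|\nabla\mathcal T_r|+|\p_r\mathcal T_r|\le\frac C{(|w|+r)^n},\qquad\mathcal T_r(w)=\mathcal T(w)\ \text{ for }|w|\ge r.
\end{equation}
For a positive function $s$, write $\mathcal T_s\la(z)=\int\mathcal T_{s(z)}(z'-z)\rd\la(z')$.

\subsection{Conical energy and the Riesz transform}

\begin{proposition}\label{prop:Riesz}
Suppose that \eqref{eq:stop} holds with $\Psi$ in place of $\Phi$. If $\La\ge\La_0(\ep)$, then
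\[
\int\cG_\ell\la\rd\la\le C\La,\qquad\|\cR_\ell\la\|_{L^2(\la)}\le C\La.
\]
\end{proposition}

\begin{proof}
Let $\la_0=\la\llcorner B_{2\rho_0}(0)$. If $z$ or $z'$ lies outside this ball, then $|z-z'|+\ell(z)\ge\rho_0$, and the kernels are bounded by $C$. So it suffices to prove both estimates for $\la_0$.

\noindent{\bf Step 1. Smoothing.} Let $\omega_z$ be the probability measure on $\R^n$ whose density is proportional to $\gamma(|x-\pi z|/\ell(z))$. Put
\[
\hat\omega_z=F_*\omega_z,\qquad\hat\omega=\int\hat\omega_z\rd\la_0(z),\qquad\tau=\int\eta_*(z)\,\omega_z\rd\la_0(z)\in C_c^\infty(\R^n,\R^n).
\]
Since $|z-F(\pi z)|\le2\ell(z)$, the measure $\hat\omega_z$ is supported in $B_{4\ell(z)}(z)$. For the same reason, \eqref{eq:growth} gives
\begin{equation}\label{eq:cyl}
\la_0\{z:\ell(z)\le t,\ |\pi z-x|\le2t\}\le C\La t^k\qquad(x\in\R^n,\ t>0).
\end{equation}
Summing over $t=2^jr$ and using $\omega_z(B^n_r(x))\le C(r/\ell(z))^n$, we see that $\hat\omega(B_r(a))\le C\La r^k$ for all $a$ and $r$.

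Write $\ell=\ell(z)$ and $\ell'=\ell(z')$. For both kernels we claim that
\[
\Big|\iint\mathcal T(a'-a)\rd\hat\omega_z(a)\rd\hat\omega_{z'}(a')-\mathcal T_\ell(z'-z)\Big|\le\frac{C(\ell+\ell')}{(|z-z'|+\ell+\ell')^n}.
\]
If $|z-z'|\ge10(\ell+\ell')$, this is the gradient bound in \eqref{eq:ker}. Otherwise both terms on the left are at most $C(\ell+\ell')^{-k}$, because $k<n$ and $\ell'\le\ell+|z-z'|$.

Let $\mathcal M(z)$ be the integral of the right-hand side with respect to $\la(z')$. By \eqref{eq:growth}, for $f\ge0$,
\[
\int\frac{\ell(z)f(z')}{(|z-z'|+\ell(z))^n}\rd\la(z')\le C\La\,M_\la f(z),
\]
where $M_\la$ is the centered maximal operator, which is bounded on $L^2(\la)$. Taking $f=1$ for the term with $\ell$, and using duality for the term with $\ell'$, we conclude that
\begin{equation}\label{eq:compare}
\Big|\iint\mathcal T(a'-a)\rd\hat\omega(a')\rd\hat\omega_z(a)-\mathcal T_\ell\la_0(z)\Big|\le\mathcal M(z),\qquad\|\mathcal M\|_{L^2(\la)}\le C\La.
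\end{equation}

\noindent{\bf Step 2. A quadratic form that sees only the curl.} Define
\[
Q=\iint\chi(x'-x)\frac{\ip{x'-x}{\tau(x)}\ip{x'-x}{\tau(x')}}{|x'-x|^{n+1}}\rd x\rd x'.
\]
In polar coordinates,
\[
Q=\frac12\int_{\mathbf S^{n-1}}\chi(v)\int_{v^\perp}\Big(\int_\R\ip v{\tau(x+tv)}\rd t\Big)^2\rd x\rd v.
\]
Apply Plancherel's theorem on $v^\perp$. For $\zeta\perp v$ we have $|\ip v{\widehat\tau(\zeta)}|\le|\zeta\wedge\widehat\tau(\zeta)|/|\zeta|$. Also $\int_{\mathbf S^{n-1}}\int_{v^\perp}f=c\int_{\R^n}f/|\zeta|$. Using Plancherel's theorem once more, we get
\begin{equation}\label{eq:Planch}
Q\le C\int_{\R^n}\frac{|\zeta\wedge\widehat\tau(\zeta)|^2}{|\zeta|^3}\rd\zeta=C\int_0^\infty\!\!\int_{\R^n}|\mathcal J(x,r)|^2\,\frac{\rd x\rd r}{r^2},
\end{equation}
where $\phi(x)=\gamma(|x|)$ and
\[
\mathcal J(x,r)=r^{-k}\int(\nabla\phi)\Big(\frac{x'-x}r\Big)\wedge\tau(x')\rd x'.
\]

\noindent{\bf Step 3. We show that $Q\le C\La$.} Let
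\[
\mathcal J_1(x,r)=r^{-k}\int_{\{\ell\le r\}}(\nabla\phi)\Big(\frac{\pi z-x}r\Big)\wedge\eta_*(z)\rd\la_0(z).
\]
Use the smoothness of $\phi$ where $\ell\le r$, and integrate by parts against $\omega_z$ where $\ell>r$. This gives $|\mathcal J-\mathcal J_1|\le C\mathcal D$, where
\[
\mathcal D(x,r)=r^{-k}\int_{\{|\pi z-x|\le r+\ell(z)\}}\min\Big\{\frac\ell r,\Big(\frac r\ell\Big)^{n+1}\Big\}\rd\la_0(z).
\]
We have $\mathcal D\le C\La$ by \eqref{eq:cyl}, and $\iint\mathcal D\,r^{-2}\rd x\rd r\le C$ by Fubini's theorem. So $\mathcal D$ contributes at most $C\La$ to \eqref{eq:Planch}.

The function $\mathcal J_1(\cdot,r)$ is supported in $B^n_{2\rho_0+r}(0)$ and bounded by $Cr^{-k}$. So its contribution from $r\ge r_0/500$ is at most $C$.

Now let $r<r_0/500$, $\mathcal J_1(x,r)\ne0$ and $p=F(x)$. The points that contribute to $\mathcal J_1$ lie in $B_{4r}(p)$, so $\ell(p)\le5r$ and $p\in S$. Let $\Pi$ be the orthogonal projection onto $T_pS$, and set
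\[
v_i=\p_iF(x),\qquad\varphi(w)=\phi(\pi\Pi w)\,\gamma(|w-\Pi w|).
\]
The function $\varphi$ is even under the reflection in $T_pS$ and supported in $B_2(0)$. Moreover,
\[
\p_{v_i}\varphi(w)=\p_i\phi(\pi w)+O(|w-\Pi w|),\qquad\ip{v_i}\eta=\ip{e_i}{\eta_*}+O(r)\ \text{ on }B_{5r}(p).
\]
Thus each component of $\mathcal J_1(x,r)$ equals a constant multiple of a quantity $J(p,5r)$, formed with $\varphi(5\,\cdot)$, up to an error of at most
\[
Cr^{-k}\int_{B_{5r}(p)}\Big(\frac\ell r+r\Big)\rd\la\le C\min\{\La,\La^{-1}\bE(p,5r)\}.
\]
Here we used \eqref{eq:growth} and \eqref{eq:ell}. By Lemma \ref{lem:J},
\[
|\mathcal J_1(x,r)|^2\le C\sum_{j\ge0}A^{-2j}\,\bE(F(x),5A^jr)+Cr^2.
\]
By Fubini's theorem and \eqref{eq:Dini}, $\iint\bE(F(x),5A^jr)\,r^{-2}\rd x\rd r\le CA^j\La$. Summing over $j$ gives $Q\le C\La$.

\noindent{\bf Step 4. Conclusion.} Insert the definition of $\tau$ into $Q$. By (K2), if $z,z'\in K$ and $\chi(x)\ne0$, then
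\[
\ip x{\eta_*(z)}\ip x{\eta_*(z')}\ge c|x|^2.
\]
For the other pairs this product is at least $-C|x|^2$. By symmetry and \eqref{eq:compare},
\[
\iint\cG(a'-a)\rd\hat\omega\rd\hat\omega\le CQ+C\int_{\overline\Om\setminus K}\cI(z,\ell(z))\rd\la+C\La.
\]
By \eqref{eq:ker} and \eqref{eq:growth}, $\cI(z,\ell(z))\le\cI(b(z),\ell(z))+C\La\le C\La/\ep$. Also $\cI(z,\ell(z))\le C\dist(z,K)^{-k}$. By dominated convergence, the integral over $\overline\Om\setminus K$ is at most $\La$ once $\La\ge\La_0(\ep)$. Therefore
\[
\iint\cG(a'-a)\rd\hat\omega\rd\hat\omega\le C\La,
\]
and the first assertion follows from \eqref{eq:compare}.

By \eqref{eq:cone} and Lemma \ref{lem:CT}, applied to $\hat\omega/(C\La)$, we get $\|\cR*\hat\omega\|_{L^2(\hat\omega)}\le C\La$. The convolution converges absolutely, because $\hat\omega$ has a bounded density on the graph of $\psi$. Jensen's inequality and \eqref{eq:compare} give the second assertion.
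\end{proof}

\subsection{Finiteness of the density}

\begin{proposition}\label{prop:finite}
For $\la$-a.e.\ $a\in K$ we have $\sup_{r>0}(\Phi+\cI)(a,r)<\infty$.
\end{proposition}

\begin{proof}
Suppose not. After passing to a compact subset, we may assume that $\la(K)>0$ and that the supremum is infinite at every point of $K$. We shall fix a large constant $A_1\ge10$, then a small $\de$, then a small $\ep$, and let $\La\to\infty$.

\noindent{\bf Step 1. Stopping balls.} For $a\in K$, let $t(a)$ be the largest $t$ with $\Psi(a,t)=\La$. Let $r(a)$ be the least radius of the form $r=A_1^jt(a)$, $j\ge0$, such that
\begin{equation}\label{eq:dbl}
\la(B_{A_1r}(a))\le A_1^n\la(B_r(a)).
\end{equation}
Along the preceding radii, $d(a,\cdot)$ grows at least by the factor $A_1$ at each step. By \eqref{eq:ker},
\begin{equation}\label{eq:top}
\Psi(a,r(a))\ge\La-C\int_{t(a)}^{r(a)}d(a,s)\frac{\rd s}s\ge\La-C_{A_1}d(a,r(a)).
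\end{equation}
By Vitali's covering lemma and \eqref{eq:dbl}, there are finitely many $b_i\in K$, with $r_i=r(b_i)$ and $B_i=B_{r_i}(b_i)$, such that the balls $B_{2r_i}(b_i)$ are disjoint and
\begin{equation}\label{eq:Vit}
\sum_i\la(B_i)\ge\tfrac12A_1^{-n}\la(K).
\end{equation}
Proposition \ref{prop:Riesz} applies to the associated function $\ell$, and $r_i\le\ell\le2r_i$ on $B_i$. For $0<\de\le1$ put
\[
f(\de)=\limsup_{\La\to\infty}\frac1\La\int d(z,\de\ell(z))\rd\la,\qquad g(\de)=\limsup_{\La\to\infty}\frac1\La\int\Phi(z,\de\ell(z))\rd\la.
\]
By \eqref{eq:growth}, $f(\de)\le C\de^{-k}$.

\noindent{\bf Step 2. The functions $f$ and $g$ decay faster than any power of $\de$.} Let $\de\le\frac14$ and $s=\de\ell$. Since $s$ is $\de$-Lipschitz, \eqref{eq:ker} gives
\[
|\cR_{s(z)}(z'-z)-\cR_{s(z')}(z'-z)|\le C\de\,s(z)^{-k}\,1_{\{|z'-z|\le2s(z)\}}.
\]
The kernels are odd. So for every Borel field $v$ with $|v|\le1$,
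\begin{equation}\label{eq:anti}
\Big|\iint\ip{\cR_{s(z)}(z'-z)}{v(z')}\rd\la(z')\rd\la(z)+\int\ip{\cR_s\la}v\rd\la\Big|\le C\de\int d(z,2s(z))\rd\la=:\Delta.
\end{equation}
For every $\rho>0$, \eqref{eq:growth} gives
\[
\int|z'-z|\,|\cR_{s(z)}(z'-z)|\rd\la(z')\le C_\de\La\rho+C\rho^{1-k}.
\]
So if $v$ is Lipschitz, replacing $v(z')$ by $v(z)$ in \eqref{eq:anti} costs $o(\La)$. Hence $|\int\ip{\cR_s\la}v\rd\la|\le\Delta+o(\La)$ for Lipschitz $v$.

By Proposition \ref{prop:Riesz} and \eqref{eq:growth}, $\|\cR_s\la\|_{L^2(\la)}\le C_\de\La$. Applying \eqref{eq:anti} to $\eta$, we obtain
\[
\int\Phi(z,s(z))\rd\la\le2\Delta+o(\La)+C_\de\La\|\eta-v\|_{L^2(\la)}.
\]
Divide by $\La$, let $\La\to\infty$, and then let $v\to\eta$ in $L^2(\la)$. This gives $g(\de)\le C\de f(2\de)$.

For $z\notin K$ we have $d(z,\de\ell(z))\le C_\de\min\{\La,\dist(z,K)^{-k}\}$. By dominated convergence, these points do not contribute to $f$. Then \eqref{eq:dtheta} and \eqref{eq:Phi} give $f(\de)\le Cg(4\de)$. Thus $f(\de)\le C\de f(8\de)$ for $\de\le\frac1{16}$. By iteration,
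\begin{equation}\label{eq:decay}
f(\de)+g(\de)\le C\de^{n+3}\qquad(0<\de\le\tfrac14),
\end{equation}
with $C$ independent of $\ep$.

\noindent{\bf Step 3. The contradiction.} Call $B_i$ \emph{heavy} if $d(b_i,r_i)\ge\de^n\La$, and \emph{light} otherwise.

Split a heavy ball into at most $C\de^{-n-1}$ sets of diameter at most $\de r_i$. By Cauchy--Schwarz,
\[
\int_{B_i}d(z,\de\ell(z))\rd\la\ge c\,\de^{n+1}(\de r_i)^{-k}\la(B_i)^2\ge c\,\de^{n+2}\La\,\la(B_i).
\]

Let $B_i$ be light and $z\in B_i$. Split the integrals that define $\Psi$ at distance $A_1r_i$ from $b_i$. By \eqref{eq:ker}, \eqref{eq:growth} and \eqref{eq:dbl},
\[
|\Psi(z,\de\ell(z))-\Psi(b_i,r_i)|\le C\frac{\la(B_{A_1r_i}(b_i))}{(\de r_i)^k}+\frac{C\La}{A_1}\le C_{A_1}\de\La+\frac{C\La}{A_1}.
\]
The last constant $C$ does not depend on $A_1$. Fix $A_1$ so that $C/A_1\le\frac14$. By \eqref{eq:top}, $\Psi(z,\de\ell(z))\ge\La/2$ for all small $\de$.

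Finally, $\int\cI(z,\de\ell(z))\rd\la\le C_\de\La$ by Proposition \ref{prop:Riesz} and \eqref{eq:growth}. Sum over both kinds of balls, let $\La\to\infty$, and use \eqref{eq:Vit} and \eqref{eq:decay}. We get
\[
\tfrac12A_1^{-n}\la(K)\le C\de^{-n-2}f(\de)+2g(\de)+C_\de\ep\le C\de+C_\de\ep.
\]
This is false if $\de$, and then $\ep$, is small enough.
\end{proof}

\begin{corollary}\label{cor:pos}
For $\la$-a.e.\ $a\in S_*$, the function $\theta(a,\cdot)$ is bounded and $E(a,r)\to0$ as $r\to0$. The restriction of $\la$ to $S_*\cap\{\Theta^{*k}(\la,\cdot)>0\}$ is $k$-rectifiable, and $\eta^T$ is almost everywhere perpendicular to its approximate tangent space.
\end{corollary}

\begin{proof}
The first assertion follows from Proposition \ref{prop:finite}, \eqref{eq:Phi} and \eqref{eq:Esum}. For a.e.\ $a\in K$, \eqref{eq:dtheta} gives $\Theta^{*k}(\la,a)<\infty$. The bound on $\cI$ and \eqref{eq:cone} give $\la(K\cap(a+\mathsf C)\cap B_r(a))=o(r^k)$. Restricting $\la$ to a Borel set does not change its densities at almost any point of that set. So Lemma \ref{lem:Fed} gives the rectifiability.

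At a.e.\ point of $K$ of positive upper density, the tangent space does not meet $\mathsf C$, while $\eta^T/|\eta^T|$ is within $C(n)\kappa$ of $e_1$. Since $\kappa$ is arbitrary, the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
By \cite[Lemma 40.5]{Sim}, $\Theta^n(\mu,\cdot)$ exists and is finite $\mu$-a.e., so $\mu\ll\cH^n$. The set $\{\Theta^{*k}(\la,\cdot)>0\}$ has $\sigma$-finite $\cH^k$-measure, and is therefore $\mu$-null. On this set \eqref{eq:tan} reads $\eta^T\la\llcorner S=\bt\,\sigma_\Gamma$. Since $\sigma_\Gamma\le\la$, the assertion follows from Corollary \ref{cor:pos}.
\end{proof}

\section{Integral varifolds have no diffuse boundary}\label{sec:int}

\subsection{The number of sheets}
Let $V$ be rectifiable and $a\in S$. Rescale $B_r(a)$ to the unit ball, and use coordinates $(x,y)$ with $T_aS=\{y=0\}$. In this section $\pi(x,y)=x$. For $|x|<1$ put
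\[
N(x)=\sum_{|y|<1}\Theta^n(\mu,(x,y)).
\]
The next lemma is in the spirit of Allard's constancy lemma \cite{All86} and of the weak-type argument of De Philippis and Rindler \cite{DR}. What matters for us is that its constants do not depend on the size of $N$.

\begin{lemma}\label{lem:N}
Let $q=q(a,2r)$ and $d=d(a,2r)$. On the open unit disc, $\nabla N=\dv\bA+\bb$ for measures $\bA$ and $\bb$ that satisfy, in total variation,
\[
\|\bA\|+\big\|\bb-\pi_*\big(\gamma(|y|)\,\pi\eta\,\la\big)\big\|\le Cq.
\]
On $B^n_{1/2}(0)$ we can write $N=N_0+f_1+f_2$ with $N_0$ constant. For $t>0$ and $\varphi\in C^1_c(B^n_{1/2}(0))$,
\[
|\{|f_1|>t\}|\le\frac{Cq}t,\qquad\Big|\int f_1\varphi\Big|\le Cq\|\varphi\|_{C^1},\qquad|\{|f_2|>t\}|\le C\Big(\frac{q+d}t\Big)^{\frac n{n-1}}.
\]
\end{lemma}

\begin{proof}
By the area formula, $N\rd x=\pi_*(|\xi_y|\,\mu\llcorner\{|y|<1\})$. Test \eqref{eq:fv} with $X=\gamma(|y|)Y(x)$, where $Y$ is a horizontal field with compact support in the disc. For $|y|<1$,
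\[
\dv_PX-|\xi_y|\dv Y=\big(\gamma(|y|)\pi P\pi-|\xi_y|\pi\big):DY+\ip{P\nabla(\gamma(|y|))}Y.
\]
The coefficients of $DY$ and $Y$ are bounded by $C(1-\xi_y^2+y^2)$. This proves the first assertion.

Let $\mathcal N$ be the gradient of the product of $\gamma(4|x|)$ with the fundamental solution of the Laplacian. Then $\dv\mathcal N=\de_0-\omega$, with $\omega$ smooth and supported in $B^n_{1/4}(0)$. For $|x|<\frac34$,
\[
N=\omega*N+\mathcal N*\dv\bA+\mathcal N*\bb.
\]
Take $N_0=\omega*N(0)$ and $f_1=\mathcal N*\dv\bA$, and let $f_2$ be the remainder. The identity shows that $f_1$ is an integrable function. Its first bound is the Calder\'on--Zygmund weak-type estimate, applied to mollifications of $\bA$. Its second bound follows from $\mathcal N\in L^1$. Finally, $|\nabla(\omega*N)|\le C(q+d)$ and $|\mathcal N|\le C|x|^{1-n}$. So the weak-type estimate for Riesz potentials gives the bound on $f_2$.
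\end{proof}

\subsection{Positive density}

\begin{proposition}\label{prop:nodiffuse}
If $V$ is integral, then $\Theta^{*k}(\la,a)>0$ for $\la$-a.e.\ $a\in S_*$.
\end{proposition}

\begin{proof}
Almost every $a\in S_*$ has the following properties:
\begin{itemize}
\item the first assertion of Corollary \ref{cor:pos} holds;
\item $a$ is a Lebesgue point of $\eta$ and of $1_\Om$ with respect to $\la$;
\item $\la(B_r(a))\ge r^{n+2}$ for all small $r$.
\end{itemize}
Suppose that $d(a,r)\to0$ at such a point. We omit $a$ from the notation. Since $rh\le Cr\theta\to0$, \eqref{eq:h} gives
\begin{equation}\label{eq:hsup}
h(r)\le C\sup_{s\le r}(d+E)(s)\le C\sup_{s\le r}(d+q)(s).
\end{equation}
By the first inequality, $M(r)=\sup_{s\le r}(d+h)(s)$ tends to $0$. We shall show that $M(r)=o(M(64r))$. Then $M$ decays faster than any power of $r$, which contradicts the third property.

\noindent{\bf Step 1. We show that $q(r)=o(M(4r))$.} Fix $\de\in(0,1)$. Let $z\in B_{2r}(a)$ satisfy $|y(z)|>\de r$ and $\Theta^n(\mu,z)\ge1$. For small $r$, the ball $B_{\de r/4}(z)$ does not meet $S$. On it $u\ge\de r/2$, so
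\[
\theta(z,\de r/4)\le C_\de h(8r)=o(1).
\]
Suppose that $r\la(B_s(z))\le\mu(B_s(z))$ for all $s\le\de r/4$. By \eqref{eq:mono}, $e^{s/r}\theta(z,s)$ is then non-decreasing in that range, so $\theta(z,\de r/4)\ge c(n)$. This is impossible for small $r$.

Hence each such $z$ is the center of a ball $B\subset B_{3r}(a)\setminus S$ with $\mu(B)\le r\la(B)$. By Besicovitch's covering theorem,
\[
\mu(B_{2r}(a)\cap\{|y|>\de r\})\le Cr\la(B_{3r}(a)\cap\Om)=o(r^nd(3r)).
\]
Since $|y|\le Cr^2$ on $S\cap B_{2r}(a)$, we also have $r^{-n}\int_{B_{2r}(a)}|y|\rd\la=o(d(2r))$. Where $|y|\le\de r$ we use $y^2\le\de ru$. Then \eqref{eq:q} gives $q(r)\le C\de h(4r)+o(d(3r))$, and $\de$ is arbitrary.

\noindent{\bf Step 2. We show that $d(r/8)=o(M(8r))$.} Write $M=M(8r)$ and apply Lemma \ref{lem:N}, with $q=o(M)$ and $d\le M$. The function $N$ is integer-valued, and $|f_1|+|f_2|\le CM$ on a set of positive measure. After changing $f_2$ by a constant of size at most $CM$, we may therefore assume that $N_0$ is an integer.

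Wherever $|f_1|,|f_2|<\frac12$ we then have $N=N_0$, that is, $f_2=-f_1$. The measure of the remaining set tends to $0$, and $f_1/M\to0$ in measure. So $f_2/M\to0$ in measure. Since $f_2/M$ is bounded in weak $L^{n/(n-1)}$, it tends to $0$ in $L^1$.

For $Y=\gamma(4|x|)\eta^T(a)$ we conclude that $\int(N-N_0)\dv Y\rd x=o(M)$. By the first assertion of Lemma \ref{lem:N}, in the rescaled picture,
\[
\int\gamma(|y|)\gamma(4|x|)\ip{\eta^T(a)}\eta\rd\la=o(M).
\]
Since $a$ is a Lebesgue point of $\eta$, the left-hand side is at least $c|\eta^T(a)|^2d(r/8)-o(M)$. This proves Step 2.

Steps 1 and 2 and \eqref{eq:hsup} give $M(r)=o(M(64r))$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By Proposition \ref{prop:nodiffuse} and Corollary \ref{cor:pos}, $\la\llcorner S_*$ is $(n-1)$-rectifiable. In particular it is singular to $\mu$. Separating the absolutely continuous and singular parts in \eqref{eq:tan}, we find
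\[
\bH\,\mu\llcorner S+\bt\,\sigma_\Gamma^a=0,\qquad\bt\,\sigma_\Gamma^s=\eta^T\la\llcorner S_*.
\]
Hence $\sigma^s_\Gamma\llcorner\sN$ is $(n-1)$-rectifiable. Its tangent space lies in $T_xS$, and it is perpendicular to $\bt$ by Corollary \ref{cor:pos}. It is therefore perpendicular to $\bn_V=\sin\beta\,\nu^S+\bt$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:RV}]
Write $\sigma^s_\Gamma\llcorner\sN=\vartheta\cH^{n-1}\llcorner M$. On $\sN$ we have $0<|\bt|\le|\cos\beta|$. Let $P(x)$ be spanned by $T_xM$ and the unit vector $\sin\beta\,\nu^S+|\cos\beta|\,\bt/|\bt|$, which is orthogonal to $T_xM$. Then
\[
\Gamma'=\frac{|\bt|}{|\cos\beta|}\vartheta\,\cH^{n-1}\llcorner M\otimes\de_{P(x)}
\]
is a rectifiable boundary varifold of finite mass. By Theorem \ref{thm:main}(i), \eqref{eq:def} holds with $\Gamma'$ and $\bH1_\Om$ in place of $\Gamma$ and $\bH$.
\end{proof}

\section{The wetting region}\label{sec:wet}

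\begin{proof}[Proof of Theorem \ref{thm:wet}]
Let $W=V+(2-\cos\beta\,1_U)|S|$. For $\varphi$ tangent to $S$, \eqref{eq:KT} gives
\[
\de W(\varphi)=-\int\ip\bH\varphi\rd\mu_V+\int_U\ip{\nabla^S\cos\beta}\varphi\rd\cH^n.
\]
So $W$ is a rectifiable varifold in ${\bf V}^n_\beta(\Om)$ with $\Gamma=0$. We use \eqref{eq:fv} and Lemmas \ref{lem:mono} and \ref{lem:N} for $W$. By Lemma \ref{lem:fv},
\begin{equation}\label{eq:mass}
\la(\overline\Om)\le C\Big(1+\mu_V(\overline\Om)+\int|\bH|\rd\mu_V\Big).
\end{equation}
All constants in this proof depend only on $\Om$ and $\beta$.

Fix $a\in S$ with $\cos\beta(a)\ne0$, and put $c_a=\dist(\cos\beta(a),\mathbf Z)$. Since $\max|\cos\beta|<1$, we have $c_a\ge c|\cos\beta(a)|$. Suppose that $d(a,r)\le\ep\le c_a$ for all $r\le r_1$, where $0<r_1\le1$.

\noindent{\bf Step 1. We show that $\liminf_{r\to0}q(a,r)\le C\ep$.} By \eqref{eq:mono},
\[
\theta(r)+\int_r^{r_1}E_0\frac{\rd s}s\le\theta(r_1)+\ep\log\frac{r_1}r.
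\]
In particular $rh(r)\to0$, so \eqref{eq:h} gives $h(s)\le C\ep+\frac Cs\int_0^sE_0$. By Fubini's theorem and $E_0(s)\le C\theta(2s)$, as $r\to0$,
\[
\int_r^{r_1}h\frac{\rd s}s\le C\ep\log\frac{r_1}r+C\int_r^{r_1}E_0\frac{\rd s}s+\frac Cr\int_0^rE_0\rd s\le C\ep\log\frac{r_1}r+O(1).
\]
Hence $\liminf_{r\to0}h\le C\ep$, and the claim follows from \eqref{eq:q}.

\noindent{\bf Step 2. Either $U$ or $S\setminus U$ has lower density at most $C\ep/c_a$ at $a$.} Apply Lemma \ref{lem:N} along a sequence $r\to0$ with $q(a,2r)\le C\ep$. Then $|N-N_0|\le c_a/4$ on $B^n_{1/2}(0)$, outside a set of measure at most $C\ep/c_a$.

For small $r$, the rescaled $S$ is a graph over the unit disc, on which $|\cos\beta-\cos\beta(a)|\le c_a/4$. Since $V$ is integral, $N+\cos\beta\,1_U$ is an integer almost everywhere. So a value of $N$ over $U$ and a value of $N$ over $S\setminus U$ differ by at least $3c_a/4$. They cannot both lie within $c_a/4$ of $N_0$. This proves Step 2.

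\noindent{\bf Step 3. Conclusion.} Let $\Sigma$ be the set of points of $\{\cos\beta\ne0\}$ at which both $U$ and $S\setminus U$ have lower density at least $\gamma_0/2$. By Step 2, $\Theta^{*k}(\la,a)\ge c|\cos\beta(a)|$ on $\Sigma$. The comparison theorem for upper densities gives
\begin{equation}\label{eq:per}
\int_\Sigma|\cos\beta|\rd\cH^{n-1}\le C\la(\overline\Om).
\end{equation}
Apply Lemma \ref{lem:Lahti} in almost isometric charts of $S$. It shows that $U$ has locally finite perimeter in $\{\cos\beta\ne0\}$. In that set $\p^*U\subset\Sigma$.

Let $g_t={\rm sgn}(\cos\beta)(|\cos\beta|-t)_+$ for $t>0$. By \eqref{eq:per}, $|D(g_t1_U)|(S)\le C+C\la(\overline\Om)$. Letting $t\to0$ gives the same bound for $\cos\beta\,1_U$. Since $V=W-(2-\cos\beta\,1_U)|S|$, the bound also holds for $\|\de V\|(\overline\Om)$. The stated estimate now follows from \eqref{eq:mass}.

If $\cos\beta$ has no zeros, then $U$ has finite perimeter in $S$. Let $\nu_U$ be its inner normal. By the Gauss--Green formula, \eqref{eq:KT} becomes \eqref{eq:def} with
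\[
\Gamma=\cH^{n-1}\llcorner\p^*U\otimes\de_{P(x)},\qquad P(x)=T_x\p^*U\oplus\R(\sin\beta\,\nu^S+\cos\beta\,\nu_U),
\]
as observed in \cite[Section 3.4]{WZ}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cpt}]
By Theorem \ref{thm:wet}, the measures $\|\de V_j\|$ have bounded mass, and the functions $\cos\beta\,1_{U_j}$ are bounded in $BV(S)$. Apply Allard's compactness theorem \cite[Theorem 42.7 and Remark 42.8]{Sim} and compactness in $BV$. Along a subsequence, $V_j\to V$ with $V$ integral, and $1_{U_j}\to1_U$ a.e.\ on $\{\cos\beta\ne0\}$ for some set $U$.

By H\"older's inequality we may also assume that $\bH_j\mu_{V_j}\to\bH\mu_V$ with $\bH\in L^p(\mu_V)$. Since $\dv_S(\cos\beta\,\varphi)=0$ a.e.\ on $\{\cos\beta=0\}$, identity \eqref{eq:KT} passes to the limit. Replacing $\bH$ on $S$ by its tangential part does not affect this identity.
\end{proof}

\end{document}
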